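\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}[1]{[\![#1]\!]}
\newcommand{\dt}{\Delta t}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\cs}{c_{\rm s}}
\newcommand{\ch}{c_{\rm h}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\allowdisplaybreaks

\title{A fully discrete structure-preserving Lagrangian scheme of arbitrary
order for continuum mechanics, with error bounds uniform in the relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fully discrete Lagrangian scheme of arbitrary order for the
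Godunov--Peshkov--Romenski (GPR) model on periodic unstructured simplicial meshes
in two and three dimensions. The scheme i) conserves momentum and total energy
locally; ii) satisfies a local entropy inequality; iii) keeps the determinant of
the distortion equal to the density ratio; and iv) keeps the distortion and the
thermal impulse curl-free in the absence of relaxation. Boscheri, Dumbser,
Loub\`ere and Maire obtained these properties for a semi-discrete first order
scheme in two dimensions. Our scheme is implicit, and for every time step and all
relaxation times it has a solution with positive density and temperature.

We also prove convergence to smooth solutions at the rate $h^k+\dt^r$ under a CFL
condition. The energy need not be convex: the Legendre--Hadamard condition
suffices. For fixed relaxation times this holds for all $k,r\ge2$. For $k,r\ge3$
the error constant and the CFL constant are uniform from the elastic solid through
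the viscous fluid to the Euler limit, provided that the Prandtl number is bounded
below and there is no initial layer. An example shows that some restriction on the
ratio of the relaxation times is necessary.
\end{abstract}

\section{Introduction}

The link between thermodynamic compatibility and symmetric hyperbolicity goes back
to Godunov \cite{God}. Combined with nonlinear elasticity and relaxation, it led to
the GPR model \cite{PR,DPRZ}. In this model a distortion field $A$ and a thermal
impulse $J$ describe both solids and viscous heat conducting fluids, according to
the size of two relaxation times $\tau_1,\tau_2$. Discrete thermodynamic
compatibility began with Tadmor \cite{Tad}. Schemes for the GPR model that evolve
the entropy and deduce the energy balance were introduced in \cite{BDPR}. The
model has four properties that one would like a scheme to inherit:
\begin{enumerate}
\item total energy is conserved;
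\item entropy production is non-negative;
\item the density satisfies $\rho=\rho_0\det A$;
\item without relaxation, $\nabla\times A=0$ and $\nabla\times J=0$ persist in time.
\end{enumerate}
Boscheri, Dumbser, Loub\`ere and Maire \cite{BDLM} gave the first scheme with all
four. It is of first order, is formulated on triangles, and has these properties
under exact time integration. Higher order is left there for future work. Since
then, Yang \cite{Yang} has obtained the third property for a high order
semi-discrete Eulerian scheme, and Dhaouadi, R\'io-Mart\'in and Dumbser \cite{DRD}
have given a fully discrete, structure- and asymptotic-preserving scheme for a
linear model of heat conduction.

The aim of this paper is to obtain 1)--4) at the fully discrete level, at any order
and also in three dimensions (Theorems \ref{th.energy}--\ref{th.curl}), with a
scheme that is solvable for every time step (Theorem \ref{th.exist}) and converges
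uniformly in the relaxation times (Theorem \ref{th.conv}). We know of no earlier
fully discrete scheme with 1)--4), and of no such error bound for the nonlinear GPR
model.

Several ingredients are known. Defining forces by the adjoint of the strain rate is
the principle of compatible Lagrangian hydrodynamics \cite{CBSW,DKR}. Discontinuous
fields are paired with continuous potentials in \cite{ADM}, and local conforming
reconstructions are used in \cite{GP}. Our correction of the main field is
Gonzalez's discrete gradient \cite{Gon} in the high order form of Gro\ss, Betsch
and Steinmann \cite{GBS}. The form of the relaxation terms follows the
energy--entropy methods of Romero \cite{Rom} and of Andrews and Farrell \cite{AF},
the latter being of arbitrary order. Solvability for all time steps is known for a
first order scheme for Lagrangian gas dynamics \cite{PDD}. The error analysis builds
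on relative energy estimates with involutions \cite{Daf}, null Lagrangians \cite{MT}
and relaxation \cite{Tza}. Its main difficulty is that the energy ceases to control
shear deformations as $\tau_1\to0$. We avoid the resulting loss of a derivative by
a discrete version of Alinhac's good unknown \cite{Ali}.

Section \ref{sec.model} rewrites the model in material coordinates. Section
\ref{sec.method} defines the scheme and proves its structural properties. Section
\ref{sec.conv} contains the error analysis, and Section \ref{sec.concl} the
conclusions.

\section{The GPR model of continuum mechanics in material coordinates}
\label{sec.model}

All quantities are nondimensional. The material coordinate $\xi$ ranges over a flat
torus $\Omega$ of dimension $d\in\{2,3\}$, and the displacement $x-\xi$ is periodic.
Vectors have three components; if $d=2$, the fields do not depend on $\xi_3$. With a
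dot for the material derivative and $\tau=1/\rho$, the model is
\begin{equation}\label{eq.gpr}
\begin{gathered}
\rho\dot\tau=\nabla_x\cdot v,\qquad
\rho\dot v+\nabla_x\cdot(pI+\sigma)=0,\qquad
\rho\dot S+\nabla_x\cdot(\rho\beta)
 =\frac{|\Gamma|^2}{T\theta_1}+\frac{|\beta|^2}{T\theta_2},\\
\dot A+A\nabla_xv=-\frac{\Gamma}{\rho\theta_1},\qquad
\dot J+(\nabla_xv)^TJ+\nabla_xT=-\frac{\beta}{\rho\theta_2}.
\end{gathered}
\end{equation}
The specific total energy is
$E=E_1(\tau,S)+\frac12|v|^2+\frac14\cs^2|\dev G|^2+\frac12\ch^2|J|^2$, where
$G=A^TA$, $\dev$ is the trace-free part and $\cs,\ch>0$. Further,
$p=-\partial_\tau E_1$, $T=\partial_SE_1$, $\Gamma=\cs^2A\dev G$, $\beta=\ch^2J$ and
$\sigma=\rho A^T\Gamma+\rho J\otimes\beta$. We write $\theta_j=\tau_j\hat\theta_j$,
with $\tau_j\in(0,\infty]$ and $\hat\theta_j(\xi,\tau,S)$ smooth and positive.
Initially $x=\xi$, $\det A=1$ and $\rho=\rho_0$, a smooth positive function.

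We assume that $E_1$ is smooth and bounded below on $(0,\infty)\times\mathbb R$,
that its Hessian is positive definite, that $T>0$, and that $E_1(\tau,S)\to\infty$
as $\tau\to0$. Ideal and stiffened gases qualify.

From now on $\nabla=\nabla_\xi$. Put $F=\nabla x$, $K=F^TJ$ and $P=AF$. By
\eqref{eq.gpr}, the matrix $\dot PP^{-1}=-\cs^2\dev(AA^T)/(\rho\theta_1)$ is
symmetric and trace-free. Hence $P=Qe^Y$ with $Q\in SO(3)$ and $Y$ symmetric and
trace-free, and
\begin{equation}\label{eq.Q}
\dot Q=Q\Theta,\qquad
\Theta=-\operatorname{skew}\big((e^Y)\dot{}\;e^{-Y}\big).
\end{equation}
Our unknowns are $x$, $v$, $Q$ and $q=(F,S,y_1,y_2)$, with $y_1=Y$ and $y_2=K$. The
original fields are recovered from
\begin{equation}\label{eq.recover}
\tau=\det F/\rho_0,\qquad A=Qe^YF^{-1},\qquad J=F^{-T}K .
\end{equation}
For $\det F>0$ we have $E=\frac12|v|^2+W(q)$, where, suppressing the dependence on
$\xi$,
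\[
W=E_1(\tau,S)+\tfrac12|g_1|^2+\tfrac12|g_2|^2,\qquad
g_1=\tfrac{\cs}{\sqrt2}\dev(F^{-T}e^{2Y}F^{-1}),\qquad g_2=\ch F^{-T}K .
\]
Both maps $\partial_{y_j}g_j$ are invertible. Indeed, a variation of $Y$ that fixes
$\dev G$ changes $G$ by a multiple of $I$, and this multiple is zero because
$\det G$ is fixed. So $H_j=(\partial_{y_j}g_j)^T\partial_{y_j}g_j$ is positive
definite.

Let $\mathcal B$ be the derivative of $A\mapsto Y=\frac12\log(F^TA^TAF)$ on the
manifold $\det A=1/\det F$. It is onto, and $\mathcal B\mathcal B^T$ does not depend
on $Q$. Since $\Gamma$ is tangent to this manifold, $\mathcal B^TW_Y=\Gamma$. Define
the symmetric positive definite maps
\[
M_1(q)=\mathcal B\mathcal B^T/(\rho T\hat\theta_1),\qquad
M_2(q)=F^TF/(\rho T\hat\theta_2),
\]
and, for any vector $w=(w_F,w_S,w_1,w_2)$, define $R(q,w)=(0,R_S,R_1,R_2)$ by
\[
R_j=-\tau_j^{-1}w_SM_j(q)w_j,\qquad
R_S=\sum_{j=1,2}\tau_j^{-1}w_j\cdot M_j(q)w_j .
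\]
For \emph{every} $w$,
\begin{equation}\label{eq.R}
w\cdot R(q,w)=0,\qquad R_S(q,w)\ge0 .
\end{equation}
With the main field $w=W'(q)$, the Piola identity $\nabla\cdot\cof F=0$, where
$\cof F=(\det F)F^{-T}$, turns \eqref{eq.gpr} into \eqref{eq.Q}, $\dot x=v$ and
\begin{equation}\label{eq.pde}
\begin{gathered}
\dot v=\rho_0^{-1}\nabla\cdot(\rho_0w_F),\qquad \dot F=\nabla v,\qquad
\dot S=-\rho_0^{-1}\nabla\cdot(\rho_0w_2)+R_S,\\
\dot Y=R_1,\qquad \dot K=-\nabla w_S+R_2 .
\end{gathered}
\end{equation}

\section{Numerical method}\label{sec.method}

Fix $k,r\ge1$ and put $m=k+d$. Take a conforming simplicial mesh of $\Omega$ with
cells $c$ and largest diameter $h$. On each cell use the affine image of a fixed
quadrature rule with interior points and positive weights, exact for degree
$(d+1)m$. Denote its points and weights by $\xi_i,\omega_i$. The unknowns $v,q,Q$
are \emph{grid functions}, that is, values at these points. Put
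$m_i=\omega_i\rho_0(\xi_i)$ and
\[
\textstyle\int_hf=\sum_i\omega_if_i,\qquad
\langle f,g\rangle=\sum_im_if_i\cdot g_i,\qquad \|f\|^2=\langle f,f\rangle .
\]
The displacement $x-\xi$ belongs to $V_h^3$, where
\[
V_h=\{\phi\in C(\Omega):\ \phi|_c\in\mathbb P_k+\mathsf b_c\mathbb P_{k-1}\}
\]
and $\mathsf b_c$ is the product of the barycentric coordinates of $c$. Degrees of
freedom are the values at the degree $k$ Lagrange nodes on cell boundaries and the
cell moments against $\mathbb P_{k-1}$. Indeed, the former fix the trace on
$\partial c$, and the local functions with zero trace form
$\mathsf b_c\mathbb P_{k-1}$.

The nodal solver is an explicit linear map $\I$ from grid functions to $V_h$. Let
$f_c$ be the projection of $f$ onto $\mathbb P_m(c)$ for the weights $\omega_i$. At
a Lagrange node on a cell boundary, $\I f$ is the mean of the values of the adjacent
$f_c$. Its moments in $c$ are those of $f_c$. Thus $\I$ is the identity on $V_h$,
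and $\I f|_c$ depends only on the \emph{patch} of cells touching $c$. We put
$(Df)_i=\nabla\I f(\xi_i)$. A star denotes the adjoint for $\langle\cdot,\cdot\rangle$.

\subsection{Fully discrete thermodynamically compatible Lagrangian scheme}

On a time step $[t^n,t^{n+1}]$ of length $\dt$, each unknown is a polynomial of
degree $r$ in time that starts from its value at $t^n$. Let $t_s$ and $b_s$,
$1\le s\le r$, be the Gauss points and weights, with $\sum b_s=1$. A subscript $s$
means evaluation at $t_s$, so that
\[
q_s=q^n+\dt\sum_l\mathsf A_{sl}\dot q_l,\qquad
q^{n+1}=q^n+\dt\sum_sb_s\dot q_s,
\]
with the Gauss collocation matrix $\mathsf A$. At each point $\xi_i$, let
$\tilde q_s$ be the projection of $q_s$ onto the closed ball about $q^n$ whose
radius is half the smallest singular value of $F^n$. Define
\begin{equation}\label{eq.w}
\begin{gathered}
w_s=W'(\tilde q_s)+\alpha\dot q_s,\qquad \alpha=\dt\,\nu/\gamma^2,\\
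\nu=W(q^{n+1})-W(q^n)-\dt\sum_sb_sW'(\tilde q_s)\cdot\dot q_s,\qquad
\gamma^2=\dt^2\sum_sb_s|\dot q_s|^2,
\end{gathered}
\end{equation}
with $\alpha=0$ if $\gamma=0$. The factor $\alpha$ enforces the chain rule
\begin{equation}\label{eq.chain}
W(q^{n+1})-W(q^n)=\dt\sum_sb_s\,w_s\cdot\dot q_s .
\end{equation}
Let $u=v-\I v$ and $\varkappa=\varkappa_0/(h(1+|u|))$, where $\varkappa_0\ge0$ is an
optional numerical viscosity. The scheme requires at every $t_s$, with
$R=R(\tilde q_s,w_s)$,
\begin{equation}\label{eq.scheme}
\begin{gathered}
\dot v=-D^*w_F-(1-\I)^*(\varkappa w_Su),\qquad \dot F=Dv,\qquad
\dot S=D^*w_2+R_S+\varkappa|u|^2,\\
\dot Y=R_1,\qquad \dot K=-Dw_S+R_2 .
\end{gathered}
\end{equation}
We abbreviate this as $U=\mathcal F(U)$, where $U$ collects all $\dot v_s,\dot q_s$.
Afterwards $x$ and $Q$ are found from the linear equations $\dot x_s=\I v_s$ and
$\dot Q_s=Q_s\Theta_s$, and $\tau,A,J$ at $t^{n+1}$ from \eqref{eq.recover}. We start
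from $x^0=\xi$ and $F^0=I$, so that $F_i=\nabla x(\xi_i)$ at all times. As in
\cite{BDLM}, the entropy is evolved and the energy balance is a consequence.

\begin{lemma}\label{lem.gauss}
(a) For small $\gamma$, the numerator $\nu$ is a smooth function of the
$\dt\,\dot q_s$, and
\begin{equation}\label{eq.nu}
|\nu|\le C\sum\gamma_{j_1}\gamma_{j_2}\cdots,\qquad
\gamma_j=\dt^j\max_t|\partial_t^jq|\le C\gamma .
\end{equation}
The sum runs over $1\le j_l\le r$ with $j_1+j_2+\dots=2r+1$, so each product has at
least three factors. In particular $|\alpha\dot q_s|\le C|\nu|/\gamma\le C\gamma^2$,
and $\mathcal F$ is continuous on $\mathcal O=\{U:\det F_i^{n+1}>0\ \forall i\}$.
The constants are locally uniform in $q^n$.

(b) The matrix $\mathsf A$ has no eigenvalue in $(-\infty,0]$. The equations for $Q$
have a unique solution, and $Q^{n+1}\in SO(3)$.
\end{lemma}

\begin{proof}
(a) For small $\gamma$ we have $\tilde q_s=q_s$, and $\nu$ is the Gauss quadrature
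error for $\partial_tW(q(t))$. So $|\nu|\le C\dt^{2r+1}\max|\partial_t^{2r+1}W(q)|$,
and the chain rule gives \eqref{eq.nu}.

(b) Let $z=(t-t^n)\pi(t)$ with $\pi\ne0$ of degree less than $r$. Exactness of the
Gauss rule gives
\[
\sum_sb_s\frac{\dot z_s\cdot z_s}{t_s-t^n}
=\frac1{2\dt}\int_{t^n}^{t^{n+1}}|\pi|^2dt+\frac12|\pi(t^{n+1})|^2>0 .
\]
This excludes $z_s=\lambda\dot z_s$ with $\lambda\le0$, and also
$\dot z_s=z_s\Theta_s$ with $\Theta_s$ skew. The first two claims follow. The
derivative of $QQ^T$ has degree at most $2r-1$ and vanishes at the $t_s$, so
$Q^{n+1}$ is orthogonal. Scaling the $\Theta_s$ continuously to zero shows
$\det Q^{n+1}=1$.
\end{proof}

\begin{theorem}\label{th.energy}
Every solution of \eqref{eq.scheme} satisfies, for $f=v,E,S$,
\[
m_i(f_i^{n+1}-f_i^n)=\dt\sum_sb_s\Big(\sum_{i'}
 (\Phi^f_{ii'}-\Phi^f_{i'i})+m_i\Pi^f_i\Big)_s ,
\]
where $\Pi^v=0$, $\Pi^E=0$, $\Pi^S=R_S+\varkappa|u|^2\ge0$, and $\Phi^f_{ii'}=0$
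unless the cells of $\xi_i$ and $\xi_{i'}$ touch. In particular total momentum and
energy are conserved and total entropy does not decrease. Entropy is conserved if
$\tau_1=\tau_2=\infty$ and $\varkappa_0=0$.
\end{theorem}

\begin{proof}
Write $\I f=\sum_if_i\varphi_i$, so that $\sum_i\varphi_i=1$. Put
$\mathsf f=\varkappa w_Su$ and
\begin{gather*}
\Phi^v_{ii'}=m_i\big(w_{F,i}\nabla\varphi_{i'}(\xi_i)
 -\mathsf f_i\varphi_{i'}(\xi_i)\big),\qquad
\Phi^S_{ii'}=-m_iw_{2,i}\cdot\nabla\varphi_{i'}(\xi_i),\\
\Phi^E_{ii'}=v_{i'}\cdot\Phi^v_{ii'}+w_{S,i'}\Phi^S_{ii'} .
\end{gather*}
Then $\sum_{i'}\Phi^v_{ii'}=-m_i\mathsf f_i$ and $\sum_{i'}\Phi^S_{ii'}=0$, while
\eqref{eq.scheme} says
\[
m_i\dot v_i=-m_i\mathsf f_i-\sum_{i'}\Phi^v_{i'i},\qquad
m_i\dot S_i=m_i\Pi^S_i-\sum_{i'}\Phi^S_{i'i}.
\]
This proves the claim for $v$ and $S$. Moreover,
$\sum_{i'}\Phi^E_{ii'}=m_i(w_F:Dv-\mathsf f\cdot\I v-w_2\cdot Dw_S)_i$. Using
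\eqref{eq.R} and $w_S\varkappa|u|^2=\mathsf f\cdot(v-\I v)$, we get
\[
m_i(v\cdot\dot v+w\cdot\dot q)_i=\sum_{i'}(\Phi^E_{ii'}-\Phi^E_{i'i}).
\]
Now use \eqref{eq.chain} and the exactness of the Gauss rule for $v\cdot\dot v$.
\end{proof}

\begin{theorem}\label{th.det}
For all relaxation times, $\rho_i^n=\rho_0(\xi_i)\det A_i^n$. Also,
$\sum_{\xi_i\in c}m_i\tau_i^n$ equals the signed volume $\int_c\det\nabla x^n$ of
the moved cell.
\end{theorem}

\begin{proof}
The first identity follows from \eqref{eq.recover}, $\det Q^n=1$ and $\tr Y^n=0$.
The second holds because $\det\nabla x^n$ has degree at most $d(m-1)$ on $c$.
\end{proof}

The nodal curl of \cite{BDLM} is the weak Eulerian curl tested with a piecewise
linear function. Its high order analogue is
\[
\operatorname{curl}_\phi J=-\sum_im_i\tau_i\,
 \big(F_i^{-T}\nabla\phi(\xi_i)\big)\times J_i,\qquad\phi\in V_h .
\]
We call $J$ a \emph{discrete gradient} if $J_i=F_i^{-T}\nabla Z(\xi_i)$, where $Z$
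is the sum of a linear function and an element of $V_h$. The data $J=0$ and the rows
of $A=I$ are discrete gradients at $t=0$.

\begin{theorem}\label{th.curl}
If $\tau_2=\infty$ and $J^0$ is a discrete gradient, then so is every $J^n$, and
$\operatorname{curl}_\phi J^n=0$ for all $\phi\in V_h$. If $\tau_1=\infty$, the same
holds for each row of $A$.
\end{theorem}

\begin{proof}
If $\tau_2=\infty$, then $K^n=\nabla Z^n$ with
$Z^{n+1}=Z^n-\dt\sum_sb_s\I w_{S,s}$. If $\tau_1=\infty$, then $Y$, $Q$ and hence
$AF$ are constant in time. This proves the persistence of gradients. For a discrete
gradient, the identity $\det F\,(F^{-T}a)\times(F^{-T}b)=F(a\times b)$ shows that
component $l$ of the curl is $-\int_h\nabla\phi\cdot(\nabla Z\times\nabla x_l)$. The
quadrature is exact here. The integral vanishes since $\phi$ is periodic and
$\nabla Z\times\nabla x_l$ is periodic and weakly divergence-free.
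\end{proof}

\subsection{Solvability and positivity}

\begin{theorem}\label{th.exist}
Let $\det F^n_i>0$ for all $i$. For every mesh, all $k,r\ge1$, every $\dt>0$ and all
$\tau_1,\tau_2\in(0,\infty]$, the system \eqref{eq.scheme} has a solution with
$\rho_i^{n+1}>0$, $\det A_i^{n+1}>0$ and $T_i^{n+1}>0$ for all $i$.
\end{theorem}

\begin{proof}
Let $U\in\mathcal O$ solve $U=\vartheta\mathcal F(U)$ with $\vartheta\in[0,1]$. The
bounds below may depend on all data of the step, but not on $U$ or $\vartheta$. The
proof of Theorem \ref{th.energy} still gives conservation of total energy. Since $W$
is bounded below, every $W(q_i^{n+1})$ is bounded. The $\tilde q_s$ lie in a fixed
compact subset of $\{\det F>0\}$, so $|\nu|\le C(1+\gamma)$. Together with Lemma
\ref{lem.gauss}(a) for small $\gamma$, this bounds $\nu/\gamma$, and hence $w_s$.

As $\varkappa|u|\le\varkappa_0/h$, the first equation of \eqref{eq.scheme} bounds
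$\dot v_s$, and hence $v_s$. The other equations then bound $\dot q_s$. In particular
$S_i^{n+1}$ is bounded below. Now $E_1$ is bounded above, increases with $S$ and
blows up as $\tau\to0$. So $\det F_i^{n+1}$ is bounded away from zero.

All solutions therefore lie in a fixed compact subset of the open set $\mathcal O$,
which contains $0$. The Brouwer degree of $U-\vartheta\mathcal F(U)$ on a relatively
compact neighborhood of that subset is one for $\vartheta=0$, and thus also for
$\vartheta=1$.
\end{proof}

\section{Convergence results}\label{sec.conv}

\subsection{Error estimate uniform in the relaxation times}

In this section the meshes are shape-regular and quasi-uniform. A bar marks a
\emph{reference solution} on $\Omega\times[0,t_f]$. It satisfies $\bar x(0)=\xi$,
$\dot{\bar x}=\bar v$, $\bar F=\nabla\bar x$ and \eqref{eq.Q} exactly, and the other
equations of \eqref{eq.pde} up to residuals of $C^1$ norm at most $\varrho\le1$.
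Exact solutions have $\varrho=0$. We put $\bar w=W'(\bar q)$ and
\[
\e f=f-\bar f,\qquad \epsilon_j=\min(1,\tau_j),\qquad \mu=h^k+\dt^r+\varrho .
\]
We assume that, for some $C_0\ge1$:
\begin{itemize}
\item[(H1)] $\det\bar F\ge1/C_0$, and the space-time $C^{k+2r+3}$ norms of
$\bar x-\xi$ and $\bar q$ are at most $C_0$;
\item[(H2)] $W''(\bar q)(\pi,\pi)\ge|\pi|^2/C_0$ for all
$\pi=(\mathbf a\otimes\mathbf n,S',0,z\mathbf n)$ with $\mathbf a\in\mathbb R^3$,
$\mathbf n\in\mathbb R^d$, $S',z\in\mathbb R$;
\item[(H3)] $\epsilon_2\le C_0\epsilon_1$.
\end{itemize}
In the stiff regime, (H1) excludes initial layers and (H3) bounds the Prandtl number
from below. Any fixed pair $\tau_1,\tau_2\in(0,\infty]$ satisfies (H3).

Hypothesis (H2) is the Legendre--Hadamard condition. It holds automatically near
states with $g_1=0$ and $g_2=0$. At such states $W''(\pi,\pi)$ is the Hessian of $E_1$
on the variation of $(\tau,S)$, plus $|g_1'\pi|^2+|g_2'\pi|^2$, because the
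determinant is affine in rank-one directions. Here $g_1'\pi$ is a nonzero multiple of
$\dev\operatorname{sym}(\mathbf a\otimes F^{-T}\mathbf n)$ and
$g_2'\pi=\ch zF^{-T}\mathbf n$, so the sum vanishes only for $\pi=0$.

\begin{theorem}\label{th.conv}
There are $c_0,\delta_0,C>0$, depending only on $C_0$, $t_f$, $\Omega$, $k$, $r$,
$\varkappa_0$, the mesh regularity, the quadrature rule and
$\rho_0,E_1,\cs,\ch,\hat\theta_j$, and \emph{not on $\tau_1,\tau_2$}, with the
following property. Assume (H1)--(H3), let the initial errors in $v,q,Q$ be at most
$C_0\mu$ at every point, and let
\begin{equation}\label{eq.cfl}
h\le c_0,\qquad \dt\le c_0h,\qquad \mu\le c_0h^{d/2}(h+\sqrt{\epsilon_1}) .
\end{equation}
Then each step in $[0,t_f]$ has exactly one solution with
$\dt(|\dot v_s|+|\dot q_s|)\le\delta_0$ at all points and stages, and for
$t^n\le t_f$
\[
\|\e x^n\|+\|\e v^n\|+\|\e\rho^n\|+\|\e S^n\|+\|\e G^n\|+\|\e J^n\|
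+(\dt+\sqrt{\epsilon_1})\|\e A^n\|\le C\mu .
\]
\end{theorem}

For $\varrho=0$, the last condition in \eqref{eq.cfl} holds on all fine meshes if
$k,r\ge3$, whatever $\tau_1$ is. For fixed $\tau_1$, it is enough that $k,r\ge2$.
Pressure, stress, temperature and heat flux are smooth functions of $\rho,S,G,J$, so
they obey the uniform bound too.

\subsection{Auxiliary estimates}

Constants $C$ and $O(\cdot)$ now have the dependence stated in Theorem \ref{th.conv}.
We use a small number $\delta$, on which they do not depend, and assume
$h,\mu\le\delta$ and $\dt\le\delta h$.

By scaling, $|\I f|+h|\nabla\I f|$ is bounded on a cell by $C\max|f_i|$ over its
patch. Hence $\I$, $hD$ and their adjoints are bounded in $\|\cdot\|$. For $f,g$
bounded in $C^{k+1}$,
\begin{equation}\label{eq.cons}
|\I f-f|+h|\nabla(\I f-f)|\le Ch^{k+1},\qquad
\|D^*g+\rho_0^{-1}\nabla\cdot(\rho_0g)\|\le Ch^k .
\end{equation}
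The first bound holds because $\I$ reproduces $\mathbb P_k$ locally. For the second,
take any grid function $f$. Up to errors $O(h^k\|f\|)$,
\[
\textstyle\int_h\rho_0g\cdot\nabla\I f\simeq\int\rho_0g\cdot\nabla\I f
=-\int\nabla\cdot(\rho_0g)\,\I f\simeq-\int_h\nabla\cdot(\rho_0g)\,f .
\]
In the first step we approximate $\rho_0g$ cellwise in $\mathbb P_k$. In the last we
approximate its divergence in $\mathbb P_{k-1}$ and use the moment conditions.

If $\tau_j<1$, then $\bar R_j$ is bounded in $C^1$ by \eqref{eq.pde}. Since
$W_{y_j}=(\partial_{y_j}g_j)^Tg_j$, we obtain in all cases
\begin{equation}\label{eq.small}
|\bar g_j|+|\dot{\bar g}_j|+|\bar w_j|\le C\epsilon_j\le C\epsilon_1 .
\end{equation}

Put $X=\e x$ and $\chi=\|X\|+\mu$. Let $\chi_c$ be $\mu$ plus the maximum of $|X_i|$
on the patch of $c$, so that $\sum_c|c|\chi_c^2\le C\chi^2$. The map
$\bar x(\cdot,t)$ is a local diffeomorphism of degree one, hence a diffeomorphism.
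Let $\mathsf v$ be the reference velocity as a function of the Eulerian position, and
$\mathsf d=\nabla_x\cdot\mathsf v$. We shall compare $v$ with the reference velocity
at the \emph{numerical} position:
\[
\hat v=\mathsf v(x,t),\qquad \Xi=\hat v-\bar v,\qquad
\psi=\I\hat v-\hat v,\qquad \Psi=\I\hat v-\bar v .
\]
The next lemma shows that the pressure terms do not require control of $\nabla X$.

\begin{lemma}\label{lem.null}
Let $|X|+|\nabla X|\le1$ at the points $\xi_i$. Then on each cell
\begin{equation}\label{eq.psi}
|X|+h|\nabla X|\le C\chi_c,\qquad |\psi|+h|\nabla\psi|\le Ch\chi_c,\qquad
|\nabla\Psi|\le C(|\nabla X|+\chi_c)\le C .
\end{equation}
For $\phi$ bounded in $C^2(\Omega)$ and any vector-valued grid function $f$,
\begin{align}
\big|\textstyle\int_h\phi\,(\e{\det F}-\cof\bar F:\nabla X)\big|
 &\le C\chi(\|\e\tau\|+\chi),\label{eq.n1}\\
\big|\textstyle\int_h\phi\,\e{\cof F}:Df\big|&\le Ch^{-1}\chi\|f\|,\label{eq.n2}\\
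\big|\textstyle\int_h\phi\,(\e{\cof F}:D\hat v-\partial_t\cof\bar F:\nabla X)\big|
 &\le C\chi(\|\e\tau\|+\chi).\label{eq.n3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Pointwise bounds.} The function $X-\I X$ is the approximation error of
$\bar x-\xi$. So \eqref{eq.cons} and norm equivalence on $\mathbb P_m$ give the first
bound, and $|\nabla X|\le C$, on the whole patch. Let $B=\nabla_x\mathsf v(\bar x)$
and let $B_c$ be its value at a point of $c$. On the patch,
\[
|\nabla(\Xi-B_cX)|\le C\big(|X|+(h+|X|)|\nabla X|\big)\le C\chi_c .
\]
Apply $\I-1$, which annihilates constants, to each term of
$\hat v=\bar v+B_cX+(\Xi-B_cX)$. This bounds $\psi$, and $\Psi=\Xi+\psi$ gives the
last bound.

\emph{Quadrature errors.} By symmetry of the second derivative of the determinant,
\[
\e{\cof F}:\nabla\I\hat v-\partial_t\cof\bar F:\nabla X
=\e{\cof F}:\nabla\Psi+\cof(\nabla X):\dot{\bar F}.
\]
Thus the integrands in \eqref{eq.n1} and \eqref{eq.n3} are sums of products of two
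or three entries of $\nabla X,\nabla\Psi$, with $C^2$ coefficients. On $c$, each entry
is bounded by $C\min(1,\chi_c/h)$ and lies within $Ch^{k+1}\le Ch\chi_c$ of
$\mathbb P_{m-1}$. Each coefficient lies within $Ch^2$ of $\mathbb P_1$. So the
quadrature errors are $O(\chi^2)$. In the same way, the error in \eqref{eq.n2} is
$O(h\chi\|Df\|)$. It remains to bound the exact integrals.

\emph{Exact integrals.} By the Piola identity,
$\int\phi\e{\cof F}:\nabla z=-\int z\cdot\e{\cof F}\nabla\phi$ for periodic Lipschitz
$z$. Taking $z=\I f$ proves \eqref{eq.n2}. Taking $z=\psi$ shows that $\I\hat v$ may
be replaced by $\hat v$ in \eqref{eq.n3} at a cost $O(\chi^2)$.

Put $L=\nabla X\bar F^{-1}$ and $\mathsf j=\det(I+L)$. For a bounded Lipschitz vector
field $\mathbf b$,
\begin{equation}\label{eq.n4}
\Big|\int(\mathsf j-1)X\cdot\mathbf b\,d\bar x\Big|
=\Big|\int\e{\det F}X\cdot\mathbf b\,d\xi\Big|\le C\chi(\|\e\tau\|+\chi).
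\end{equation}
Indeed, $\e{\det F}$ and $X\cdot\mathbf b$ lie within $Ch\chi_c$ of $\mathbb P_{dm}$
and $\mathbb P_m$, so quadrature again costs $O(\chi^2)$. The map
$\bar x\mapsto\bar x+X$ has degree one. Regarding $\phi$ as a function of $\bar x$,
we get $\int\phi(\bar x+X)\mathsf j\,d\bar x=\int\phi\,d\bar x$. Taylor expansion and
integration by parts give
\[
\int\phi\,(\mathsf j-1-\tr L)\,d\bar x
=-\int(\mathsf j-1)X\cdot\nabla_{\bar x}\phi\,d\bar x+O(\chi^2).
\]
With \eqref{eq.n4} this proves \eqref{eq.n1}. Finally, write
$\hat v=\bar v+BX+\mathbf r$ with $|\mathbf r|\le C|X|^2$. Then
\begin{align*}
&(\e{\cof F}:\nabla\hat v-\partial_t\cof\bar F:\nabla X)/\det\bar F\\
&\quad=\mathsf j\,\mathsf d(\bar x+X)-\nabla_{\bar x}\cdot\hat v
 -\mathsf d\tr L+\tr(BL)\\
&\quad=\mathsf d\,(\mathsf j-1-\tr L)+(\mathsf j-1)X\cdot\nabla_{\bar x}\mathsf d
 -\nabla_{\bar x}\cdot\mathbf r+O(|X|^2).
\end{align*}
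Integrate against $\phi\,d\bar x$. The first two terms have just been bounded, and
the third is $O(\chi^2)$ after integration by parts.
\end{proof}

To separate the gradient part of $\e K$, define $Z(t)\in V_h$, piecewise polynomial
in time, by $Z^0=0$ and $\dot Z_s=-\I\e{w_S}_s$. With $\zeta=(\tau,S,g_1,g_2)$, put
\begin{align*}
\mathcal R^2&=\|X\|^2+\|Z\|^2+\epsilon_1\|\e Y\|^2
 +\epsilon_2\|\e K-\nabla Z\|^2+\mu^2,\\
\N^2&=\|\e v\|^2+\|\e\zeta\|^2+\epsilon_1\|\e q\|^2+\mathcal R^2 .
\end{align*}
Suppose that $|X|+|\e q|=O(\delta)$ at all $\xi_i$. The map $q\mapsto(F,S,g_1,g_2)$
is locally invertible, and $h\|\e F\|\le C\chi$. Hence
\begin{equation}\label{eq.full}
(h+\sqrt{\epsilon_1})\|\e q\|\le C\N .
\end{equation}
By \eqref{eq.small}, the quantities $\e{W_S}$, $\e{W_{y_j}}$ and
$\rho_0\e{W_F}+\bar p\e{\cof F}$ are $O(|\e\zeta|+\epsilon_1|\e q|)$. So
\eqref{eq.n2} gives
\begin{equation}\label{eq.dual}
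h\|D^*\e{W_F}\|+\|\e{W_S}\|+\|\e{W_{y_j}}\|\le C\N .
\end{equation}

\begin{lemma}\label{lem.coer}
Let $\eta=\frac12|\e v|^2+W(q)-W(\bar q)-\bar w\cdot\e q$. There is a constant
$\Lambda$ such that, if $|X|+|\e q|=O(\delta)$ and $\delta$ is small,
\[
\mathcal H:=\langle\eta,1\rangle-\langle\e v,\Xi\rangle+\Lambda\mathcal R^2
\ge\N^2/C .
\]
\end{lemma}

\begin{proof}
With $g=(g_1,g_2)$ we have the identity
\begin{align*}
\eta={}&\tfrac12|\e v|^2+\big(\e{E_1}+\bar p\e\tau-\bar T\e S\big)+\tfrac12|\e g|^2\\
&-\rho_0^{-1}\bar p\,(\e{\det F}-\cof\bar F:\nabla X)
 +\bar g\cdot(\e g-g'(\bar q)\e q).
\end{align*}
Convexity of $E_1$, \eqref{eq.n1} and \eqref{eq.small} give
\begin{equation}\label{eq.c1}
\langle\eta,1\rangle\ge C^{-1}(\|\e v\|^2+\|\e\zeta\|^2)-C\chi^2
 -C\epsilon_1\|\e q\|^2 .
\end{equation}

We now use G\aa rding's inequality \cite{GM}: if a quadratic form $\mathsf Q$ with
Lipschitz coefficients is uniformly positive on rank-one matrices, then
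$\int\mathsf Q(\nabla z)\ge C^{-1}\int|\nabla z|^2-C\int|z|^2$ for periodic
$z\in H^1$. Here $C$ depends only on $\Omega$, the ellipticity constant and the
Lipschitz norm. Evaluate $W''(\bar q)$ on $(\nabla\I X,\e S,0,\nabla Z)$ and complete
the square in $\e S$. By (H2), the remaining form in $\nabla z$, $z=(\I X,Z)$, is of
this kind. Its quadrature error is $O(h\int|\nabla z|^2)$. The vector on which we
evaluated differs from $\e q$ by $(O(\mu),0,\e Y,\e K-\nabla Z)$. Therefore
\[
\langle W''(\bar q)\e q,\e q\rangle\ge C^{-1}\|\e q\|^2
-C\big(\chi^2+\|Z\|^2+\|\e Y\|^2+\|\e K-\nabla Z\|^2\big).
\]
The last term can be given a factor $\epsilon_2$. This is clear if $\epsilon_2$
exceeds a fixed threshold. Below the threshold, apply the inequality with $\e K$ and
$Z$ replaced by zero, and restore $\e K$ using $W_{KK}\ge C^{-1}I$,
$W_{FK}(\bar q)=O(\epsilon_2)$ and $W_{SK}=0$, $W_{YK}=0$. The cubic Taylor remainder
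in $\eta$ is $O(\delta|\e q|^2)$, so
\begin{equation}\label{eq.c2}
\epsilon_1\langle\eta,1\rangle\ge C^{-1}\epsilon_1\|\e q\|^2-C\mathcal R^2 .
\end{equation}
Add a large multiple of \eqref{eq.c2} to \eqref{eq.c1}, use $\|\Xi\|\le C\|X\|$, and
take $\Lambda$ large.
\end{proof}

Next we bound the stages of one step. Let $\bar U$ collect
$\dot{\bar v}(t_s),\dot{\bar q}(t_s)$, and define the grid function
\[
a=\dt\max_s\big(|\e{\dot v}_s|+|\e{\dot q}_s|\big).
\]
Assume that at all points
\begin{equation}\label{eq.boot}
|X^n|+|\e v^n|+|\e q^n|\le\delta,\qquad a\le\delta .
\end{equation}
Then $\tilde q_s=q_s$. Interpolating $\dot{\bar q}$ at the $t_s$ shows that
$\gamma_j\le C(\dt^j+a)$. We claim that
\begin{equation}\label{eq.alpha}
|\alpha\dot q_s|\le C(\dt^{r+1}+\dt\,a+a^2),\qquad
\Big|\sum_sb_s\alpha\dot q_s\cdot\dot{\bar q}_s\Big|\le C(\dt^{2r}+a^2).
\end{equation}
For the first bound, estimate one factor of each product in \eqref{eq.nu} by
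$C\gamma$. At least two factors remain, and their indices sum to at least $r+1$. If
$a\ge\dt$, the second bound follows from the first. If $a\le\dt$, write the sum as
$\nu/\dt-\sum_sb_s\alpha\dot q_s\cdot\e{\dot q}_s$. Then use the first bound and
$|\nu|\le C(\dt^{2r+1}+\dt^{r+1}a+\dt\,a^2)$, which follows from \eqref{eq.nu}. In
particular $\e w_s=O(\delta)$ and $w_{S,s}\ge1/C$.

By \eqref{eq.cons}, the $v,F,S,Y,K$ components of $\mathcal F(U)-\bar U$ are, up to
terms of norm $O(\mu)$,
\begin{equation}\label{eq.err}
\begin{gathered}
-D^*\e{w_F}-(1-\I)^*(\varkappa w_Su),\qquad D\e v,\qquad
D^*\e{w_2}+\varkappa|u|^2+\e{R_S},\\
\e{R_1},\qquad -D\e{w_S}+\e{R_2}.
\end{gathered}
\end{equation}
By \eqref{eq.small},
\begin{equation}\label{eq.Rj}
\e{R_j}=-\tau_j^{-1}w_SM_j(q)\e{w_j}+O(|\e q|+|\e{w_S}|).
\end{equation}

\begin{lemma}\label{lem.stage}
Let $\delta$ be small and $\vartheta\in[0,1]$. If
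$U-\bar U=\vartheta(\mathcal F(U)-\bar U)$ and \eqref{eq.boot} holds, then
\[
\|a\|+\|\e{w_S}_s\|+\|\e{w_j}_s\|\le C\N^n .
\]
For $\vartheta=1$ there is at most one such $U$.
\end{lemma}

\begin{proof}
Write $\mathcal G$ for any grid function of norm at most $C(\N^n+\delta\|a\|)$. Put
$z_s=\dt\sum_l\mathsf A_{sl}\e{\dot q}_l$, so that
$\e q_s=\e q^n+z_s+O(\dt^{r+1})$. Taylor expansion and \eqref{eq.alpha} give
\begin{equation}\label{eq.taylor}
\e w_s=\e{W'}^n+W''(\bar q^n)z_s+O(\delta a+\dt|\e q^n|+\dt^{r+1}).
\end{equation}
The remainder is $\mathcal G$ by \eqref{eq.full}. With \eqref{eq.dual} we get, at
each stage,
\[
h\|D^*\e{w_F}\|+\|\e{w_S}\|+\|\e{w_j}\|+\|\e v\|+\|u\|\le C(\N^n+\|a\|).
\]
Since $\dt\le\delta h$, each term of \eqref{eq.err} other than $\e R$ becomes
$\mathcal G$ on multiplication by $\dt$. In particular $\dt\e{\dot v}_s$ and
$\dt\e{\dot F}_s$ are $\mathcal G$.

The function $W_{y_j}$ depends only on $F$ and $y_j$, and
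$W_{y_jy_j}(\bar q)=H_j+O(\epsilon_j)$. So \eqref{eq.taylor} gives
$\e{w_j}_s=H_jz_{j,s}+O(\epsilon_ja)+\mathcal G$, where $z_{j,s}$ is the $y_j$
component of $z_s$. Put $\lambda=\vartheta\dt/\tau_j$ and note that
$\lambda\epsilon_j\le\delta$. Freezing the coefficients in \eqref{eq.Rj} at
$\bar q^n$, we obtain
\[
\big(I+\lambda\,\mathsf A\otimes TM_jH_j\big)\big(\dt\e{\dot y_j}_s\big)_{s=1}^r
=(1+\lambda)\mathcal G .
\]
The matrix $TM_jH_j$ is similar, through $H_j^{1/2}$, to a uniformly positive
definite symmetric matrix. By Lemma \ref{lem.gauss}(b), the inverse of the matrix on
the left has norm at most $C/(1+\lambda)$. Hence $\dt\e{\dot y_j}_s$ is $\mathcal G$,
and by the equation so is $\vartheta\dt\e{R_j}$.

Finally, $R_S=-\sum_jw_j\cdot R_j/w_S$ implies
$|\e{R_S}|\le C\sum_j(|\e{R_j}|+|\e{w_j}|+|\e{w_S}|)$. So $\dt\e{\dot S}_s$ is
$\mathcal G$. Thus $\|a\|\le C(\N^n+\delta\|a\|)$, and the estimate follows.

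For uniqueness, let $\e\cdot$, $a$ and $z_s$ refer instead to the difference of two
solutions. By Lemma \ref{lem.gauss}(a), $\nu$ is smooth and $O(\gamma^3)$. So
$\alpha\dot q_s$ has Lipschitz constant $O(\delta)$ as a function of the
$\dt\,\dot q_l$, and $\e w_s=W''(\bar q^n)z_s+O(\delta a)$. For each solution,
\eqref{eq.scheme} gives $\dt|R_j|=O(\delta)$, hence $\dt|w_j|/\tau_j=O(\delta)$. After
multiplication by $\dt$, the remainders in \eqref{eq.Rj} and in the bound for
$\e{R_S}$ are therefore $O(\delta a)$. The argument above now gives
$\|a\|\le C\delta\|a\|$, so $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th.conv}}

We prove by induction that $\N^n\le C_1\mu$, with $C_1$ fixed in Step 5. We first fix
$\delta$ as the lemmas require and put $\delta_0=\delta/2$. The constant
$c_0\le\delta$ is chosen last. Write $\N=\N^n$.

\emph{Step 1: the stages.} By \eqref{eq.cfl}, \eqref{eq.full} and
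$\max|f_i|\le Ch^{-d/2}\|f\|$, the first part of \eqref{eq.boot} holds for small
$c_0$. For the same reason, every $U$ as in Lemma \ref{lem.stage} has
$a\le\delta/4$. The Brouwer degree on $\{\max a<\delta\}$ then gives a solution for
$\vartheta=1$. Since $\dt(|\dot{\bar v}|+|\dot{\bar q}|)\le\delta/4$, Lemma
\ref{lem.stage} yields the existence and uniqueness claim of the theorem.

Over the step, $\e v$ and $\e q$ vary by $O(a+\dt^{r+1})$, and $\e\zeta$ varies by
$O(a+\dt^{r+1}+\dt|\e q^n|)$. Since $\dot X_s=\I\e v_s+O(\mu)$, the functions $X$,
$\Xi$ and $Z$ vary by at most $C\dt\,\N$ in norm. Hence $\N(t)\le C\N$, and all
pointwise errors are $O(\delta)$, throughout the step.

\emph{Step 2: the increment of $\mathcal H$.} At each stage put
$\mathcal D=\sum_j\|\e{w_j}\|^2/\epsilon_j$. The derivatives of $\e Y$ and
$\e K-\nabla Z$ at $t_s$ are $\e{R_1}+O(\mu)$ and $\e{R_2}+O(\mu)$. By \eqref{eq.Rj}
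and (H3),
\begin{equation}\label{eq.RD}
\sqrt{\epsilon_j}\,\|\e{R_j}\|\le C(\sqrt{\mathcal D}+\N).
\end{equation}
So $\mathcal R^2$ grows by at most $C\dt\sum_sb_s\N(\sqrt{\mathcal D_s}+\N)$. By Step
1, the increment of $\langle\e v,\Xi\rangle$ is
$\dt\sum_sb_s\langle\e{\dot v},\Xi\rangle_s+O(\dt\,\N^2)$.

For the term $W(q)$ of $\eta$ we use \eqref{eq.chain}. For $\eta-W(q)$ we use the
Gauss rule. Its time derivative of order $2r+1$ is $O(1+\dt^{-r}a)$, because $|v|^2$
has degree $2r$ and the rest is affine in $v,q$ with smooth coefficients. The
quadrature error is thus $O(\dt\,\N^2)$ after summation over the points. Altogether,
\begin{gather*}
\mathcal H^{n+1}-\mathcal H^n\le\dt\sum_sb_s
 \big(\mathcal T+C\N\sqrt{\mathcal D}+C\N^2\big)_s,\\
\mathcal T=\langle v-\hat v,\e{\dot v}\rangle+\langle\e w,\dot q\rangle
 -\langle\dot{\bar w},\e q\rangle .
\end{gather*}
Insert $\dot F=Dv$ and, for the other components, \eqref{eq.err}. The terms containing
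$Dv$ cancel, and so do the two heat conduction terms. Since
$D\hat v=\dot{\bar F}+\nabla\Psi$ and $(1-\I)(v-\hat v)=u+\psi$, we find
\begin{gather*}
\mathcal T=\mathcal P+\langle\e w,\e R\rangle
 -\langle\varkappa u,\bar Tu+w_S\psi\rangle+O(\N^2),\\
\mathcal P=\langle\e w,\dot{\bar q}\rangle+\langle\e{w_F},\nabla\Psi\rangle
 -\langle\dot{\bar w},\e q\rangle .
\end{gather*}

\emph{Step 3: dissipative terms.} By Young's inequality and \eqref{eq.psi}, the
viscous term is at most $Ch^{-1}\|\psi\|^2\le C\N^2$. Put $\tilde R=R(q,\bar w)$.
Expanding with \eqref{eq.R} gives
\[
\e w\cdot(R-\tilde R)=\sum_j\tau_j^{-1}
 \big(\e{w_S}\bar w_j-\bar T\e{w_j}\big)\cdot M_j(q)\e{w_j}.
\]
By \eqref{eq.small}, $|\tilde R_j-\bar R_j|\le C|\e q|$ and
$|\tilde R_S-\bar R_S|\le C\epsilon_1|\e q|$. Also $\tau_j^{-1}\ge\epsilon_j^{-1}-1$,
and $\|\e{w_j}\|\,\|\e q\|\le C\N\sqrt{\mathcal D}$ by (H3). Hence
\[
\langle\e w,\e R\rangle\le-\mathcal D/C+C\N\sqrt{\mathcal D}+C\N^2 .
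\]

\emph{Step 4: the term $\mathcal P$.} Put $\mathsf e=|\e q|+\chi_c$. Then
$|\nabla\Psi|\le C\mathsf e\le C$ and $(h+\sqrt{\epsilon_1})\|\mathsf e\|\le C\N$. We
split $\mathcal P$ into the contributions of $\alpha\dot q$, of $\frac12|g|^2$ and of
$E_1$ to the main field.

By \eqref{eq.alpha} and $\dt\le h$,
\begin{equation}\label{eq.ae}
\langle|\alpha\dot q_s|,\mathsf e\rangle
\le C\dt(\dt^r+\|a\|)\|\mathsf e\|+C\|a\|^2\le C\N^2 .
\end{equation}
With the second bound in \eqref{eq.alpha}, the first contribution is $O(\N^2)$ after
summation over $s$ with the weights $b_s$.

The second contribution is the mass-weighted sum of
\[
\e g\cdot\e{g'}\dot{\bar q}+\dot{\bar g}\cdot(\e g-g'(\bar q)\e q)
+\bar g\cdot(\e{g'}-g''(\bar q)\e q)\dot{\bar q}+\e{g_F^Tg}:\nabla\Psi .
\]
By \eqref{eq.small} this is $O(|\e g|\mathsf e+\epsilon_1\mathsf e^2)$. Invertibility
of $\partial_{y_j}g_j$ gives
$|\e{g_j}|\le C(|\e{w_j}|+|\alpha\dot q_s|+\epsilon_1\mathsf e)$. By \eqref{eq.ae}
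and (H3), the contribution is at most $C\N\sqrt{\mathcal D}+C\N^2$.

The third contribution is
\[
\textstyle\int_h\big(-\e p\cof F:D\hat v-\bar p\e{\cof F}:D\hat v
+\partial_t(\bar p\cof\bar F):\nabla X
+\rho_0\e T\dot{\bar S}-\rho_0\dot{\bar T}\e S\big).
\]
By \eqref{eq.psi} and the symmetry of the Hessian of $E_1$,
\begin{gather*}
\cof F:D\hat v=\mathsf d(x)\det F+O(\chi_c)
 =\rho_0\dot{\bar\tau}+O(|\e\tau|+\chi_c),\\
-\e p\dot{\bar\tau}+\e T\dot{\bar S}
 =-\dot{\bar p}\e\tau+\dot{\bar T}\e S+O(|\e\zeta|^2).
\end{gather*}
Up to $O(\N^2)$, the contribution therefore equals
\[
\textstyle-\int_h\dot{\bar p}\,(\e{\det F}-\cof\bar F:\nabla X)
-\int_h\bar p\,(\e{\cof F}:D\hat v-\partial_t\cof\bar F:\nabla X),
\]
which is $O(\N^2)$ by \eqref{eq.n1} and \eqref{eq.n3}.

\emph{Step 5: closing the induction.} Young's inequality and Lemma \ref{lem.coer}
give
\[
\mathcal H^{n+1}+C^{-1}\dt\sum_sb_s\mathcal D_s\le(1+C\dt)\mathcal H^n .
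\]
Since $\mathcal H^0\le C\mu^2$, we obtain
\begin{equation}\label{eq.final}
(\N^{n+1})^2+\sum_{\rm steps}\dt\sum_sb_s\mathcal D_s\le C_1^2\mu^2 ,
\end{equation}
with $C_1$ independent of $c_0$. This closes the induction. The map
$G\mapsto(\dev G,\det G)$ is locally invertible and $\det G=(\rho_0\tau)^{-2}$. So all
the asserted bounds follow, except the one for $A$.

\emph{Step 6: the rotation.} At each stage $\e{\dot Q}=\e Q\Theta+\bar Q\e\Theta$,
with $\dt|\Theta|=O(\delta)$ and $|\e\Theta|\le C(|\e Y|+|\e{\dot Y}|)$. The
homogeneous collocation step is multiplication by a rotation, so
\[
|\e Q^{n+1}|\le|\e Q^n|+C\dt\big(\max_s|\e\Theta_s|+\dt^r\big).
\]
Lemma \ref{lem.stage} and \eqref{eq.RD} give
$(\dt+\sqrt{\epsilon_1})\|\e{\dot Y}_s\|\le C(\sqrt{\mathcal D_s}+\N)$. Summing with
\eqref{eq.full} and \eqref{eq.final} yields
$(\dt+\sqrt{\epsilon_1})\|\e Q^n\|\le C\mu$. The bound for $A=Qe^YF^{-1}$ follows from
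\eqref{eq.full}. \qed

\subsection{The Euler limit and the role of the Prandtl number}

Near the Euler limit no assumption on solutions of the GPR model is needed.

\begin{corollary}
Let $(\bar x,\bar v,\bar S)$ be a $C^\infty$ solution of the Lagrangian Euler
equations on $[0,t_f]$ with $\det\bar F>0$. Start the scheme from its initial data,
with $A=I$ and $J=0$. If $k,r\ge3$, $\tau_1\le h^3$ and $\tau_2\le C_0\tau_1$, and if
$h$ and $\dt/h$ are small, then the errors in $x,v,\rho,S$ are at most
$C(h^k+\dt^r+\tau_1)$ in norm.
\end{corollary}

\begin{proof}
Put $Y_0=\frac12\dev\log(\bar F^T\bar F)$, so that $g=0$ at $(\bar F,\bar S,Y_0,0)$.
With coefficients evaluated at this state, define
\[
\bar Y=Y_0-\tau_1(TM_1H_1)^{-1}\dot Y_0,\qquad
\bar K=-\tau_2(TM_2H_2)^{-1}\nabla T ,
\]
and let $\bar Q$ solve \eqref{eq.Q} with $\bar Q(0)=I$. By Taylor expansion, $\bar g$,
$\bar R_S$, $\bar R_1-\dot Y_0$ and $\bar R_2-\nabla T$ are $O(\tau_1)$ together with
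their derivatives. We thus have a reference solution whose residuals and initial
errors are $O(\tau_1)$. It satisfies (H2) because $\bar g$ is small. Apply Theorem
\ref{th.conv}.
\end{proof}

One may ask for uniformity over all pairs $(\tau_1,\tau_2)$. This fails, and the
obstruction lies in the model.

\begin{proposition}\label{prop.no}
Let $k\ge2$. Without (H3), no scheme satisfies the error bound of Theorem
\ref{th.conv} with constants independent of $\tau_1,\tau_2$.
\end{proposition}

\begin{proof}
Take $\rho_0=1$, $\tau_2=\infty$ and a constant state at rest with $A=I$ and
$J=(J_0,0,0)$. For small $J_0>0$ it satisfies (H2). For a wave number $\omega$ of the
torus, the linearization of \eqref{eq.pde} has a transverse solution with
$J_2=\sin\omega\xi_1$, $v_2=V(t)\cos\omega\xi_1$ and
$G_{12}=\Sigma(t)\sin\omega\xi_1$, where
\[
\dot V=-\omega(\cs^2\Sigma+\ch^2J_0),\qquad
\dot\Sigma=\omega V-\frac{2\cs^2}{\tau_1\hat\theta_1}\Sigma,\qquad
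V(0)=\Sigma(0)=0 .
\]
The quantity $V^2+\cs^2\Sigma^2$ is bounded independently of $\tau_1$. Hence
$\Sigma\to0$ and $V(t_f)\to-\omega\ch^2J_0t_f$ as $\tau_1\to0$. So $|V(t_f)|$ can be
made arbitrarily large by the choice of $\omega$ and $\tau_1$.

Fix these, and add $h^k$ times the linearized solution to the constant state. The
residual is $O(h^{2k})$. For small $h$, both the perturbed and the constant state are
reference solutions with $\varrho=h^k$, and they satisfy (H1) and (H2) with $C_0$
independent of $\omega$ and $\tau_1$. Their initial data differ by at most $h^k$.
Choose $\dt\le c_0h$ dividing $t_f$ with $\dt^r\le h^k$; then \eqref{eq.cfl} holds for
small $h$. One numerical solution would lie within $Ch^k$ of both states. This gives
$|V(t_f)|\le C$, a contradiction.
\end{proof}

\section{Conclusions}\label{sec.concl}

The four structural properties obtained in \cite{BDLM} hold for a fully discrete
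Lagrangian scheme of any order in two and three dimensions. The scheme is solvable for
every time step and keeps density and temperature positive at the quadrature points.
For $k,r\ge3$ it converges at the rate $h^k+\dt^r$ uniformly from solids to inviscid
fluids, and Proposition \ref{prop.no} shows that the restriction on the relaxation
times cannot simply be dropped.

The paper contains no numerical experiments, and we have not tried to minimize the
number of quadrature points. The error analysis needs a CFL condition and does not
cover physical boundaries, initial layers, shocks, or the lowest order $k=1$.

\end{document}
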